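# Optimal estimation of surface integrals from one binary image

Claude

*Autonomous unpublished manuscript*

**Abstract.** A body in $\mathbb R^d$, with boundary of Hölder smoothness $\beta$, is observed at the points of a single cubic grid of mesh $a$ placed in uniformly random position. We determine how accurately an integral over the boundary can be estimated from such an image. With $n=a^{-d}$, the minimax mean absolute error has exact order $n^{-\rho}$, where
$$\rho=\min\Big\{\frac{2(\beta-1)}{\beta+d-1},\ \frac{\beta+d-1}{\beta+2d-2}\Big\},$$
for every $d\ge2$, every $\beta>1$ and every nonconstant smooth integrand. The upper bound also holds for the surface area, for which we prove it sharp up to an explicit smoothness threshold. For the volume and $\beta\ge2$, the minimax exponent is the second entry of the minimum. Hence counting pixels, whose error is of order $a^{(d+1)/2}$, is suboptimal as soon as $\beta>2$. For infinitely smooth bodies all these quantities can be estimated with error $a^{d-o(1)}$, without a smoothing parameter. The estimators tolerate noise.

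*AMS subject classifications.* Primary 62G05; secondary 60D05, 62C20, 11P21.

*Key words.* Surface estimation, digital image, minimax rate, lattice points, stereology.

## 1. Introduction

Recovering the boundary measure of an unknown body $G\subset\mathbb R^d$, or an integral $\int_\Gamma h\,d\Gamma$ over its boundary $\Gamma$, from points labelled as inside or outside is a basic task of image analysis and stereology. Statistical work has concentrated on *random scanning*, in which the $n$ points are independent. Cuevas et al. [8] estimate the Minkowski content in this model. Jiménez and Yukich [14] treat general surface integrals by a Delaunay construction that needs no smoothing parameter, and obtain a variance of order $n^{-(d-1)/d}$ for Poisson input. Later estimators use graph cuts [9] or $\alpha$-shapes and $\alpha$-hulls [1, 3]; the latter reach the rate $n^{-2/(d+1)}$ up to logarithms. Smooth functionals of boundary fragments are studied in [10, 16, 17].

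In [14], random scanning is put forward as an alternative to *regular scanning*, which is what cameras, scanners and stereological test grids do. Much less is known about the information in a regular scan. If the grid is fixed, the worst-case error is in general of the order of the mesh $a$, because a flat face can slide unnoticed between two rows. The usual remedy is to give the grid a random position. Counting grid points then estimates the volume with error $O(a^{(d+1)/2})$, by the work of Kendall [15] and Brandolini, Hofmann and Iosevich [6]. For the boundary measure, counts of pixel configurations of fixed size do not converge in general [21]. Convergent procedures are described in [7, 18], but we know of no bound in that literature better than $a^{4/3}$ for the length of a curve. Closest to our question are Hall and Raimondo [11, 12]. They show that local linear fits recover a planar curve from gridded data at a nearly optimal $L^1$ rate, and that the local accuracy depends on Diophantine properties of the slope.

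We find the minimax rate for surface integrals from one randomly placed grid, in every dimension and at every smoothness, and the rate for the volume when $\beta\ge2$. No convexity or curvature condition is imposed. The classical order $a^{(d+1)/2}$ turns out not to be a barrier: as the smoothness grows, the exponent of $a$ in the optimal error tends to $d$, that of the volume of one pixel.

Under random scanning, fast rates for functionals come from fitting a pilot surface to half of the sample and correcting it with a count from the other half [2, 10, 17]. A grid has no two independent halves, since a single rigid motion determines all its points. We use two devices instead.

1. In a thin layer along a *fixed* surface, the grid count has essentially no more variance than a Poisson count. This is a thin-layer counterpart of the Fourier estimate in [6].
2. We count only against a discrete family of polynomial surfaces and interpolate between these counts. The dependence between pilot and count then enters only at second order. The idea is akin to the rounding used to make algorithms reproducible [13].

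The remaining second-order term cannot be removed. A slightly curved face is likely to be tangent somewhere to a widely spaced family of lattice hyperplanes, and a bump at that place is invisible.

Section 2 describes the model and the estimator, Section 3 states the results, and Section 4 gives our conclusions. All proofs are in Section 5.

## 2. The method: Counting pixels in thin bands

Put $m=d-1\ge1$ and $Q=(0,1)^d$, and let $\mu$ be Lebesgue measure. The Hölder norm $\|F\|_\beta$ bounds the derivatives of $F$ of order at most $\lceil\beta\rceil-1$ and the Hölder constants, with exponent $\beta+1-\lceil\beta\rceil$, of those of top order. For $\beta>1$ and $L\ge1$, let $\mathcal G(\beta,L)$ be the class of compact sets $G=\{F\ge0\}\subset Q$ with
$$\|F\|_\beta\le L,\qquad |F|+|\nabla F|\ge 1/L\quad\text{on }\mathbb R^d .$$
Every compact body in $Q$ with $C^\beta$ boundary belongs to this class for some $L$. For a known $h\in C^\infty(\mathbb R^d)$, our target is
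$$T(h)=\int_\Gamma h\,d\mathcal H^{d-1},\qquad \Gamma=\partial G .$$

The sample points form the grid
$$\mathcal X=aR(\mathbb Z^d+U),$$
where $R$ is a uniform random rotation and $U$ is an independent uniform point of $[0,1)^d$. There are $n=a^{-d}$ points per unit volume. We observe $R$, $U$ and
$$Y_X=\mathbf 1_G(X)+\varepsilon_X,\qquad X\in\mathcal X .$$
Given the grid, the $\varepsilon_X$ are independent and centered, with fourth moments at most $L$. The case $\varepsilon_X=0$ is the binary image. Labels flipped with a known probability below $1/2$ are covered after an affine rescaling.

The construction uses constants $r,\delta,\sigma_0,A_0,A_1,A_2$, which depend only on $(d,\beta,L)$ and are fixed in Section 5. It also uses the smallest integer powers of two $\ell$ and $s$ with
$$\ell\ge n^{-1/(\beta+m)},\qquad s\ge n^{-1/(\beta+2m)} .$$
Thus $a\le\ell\le s$. We assume throughout that $a$ is small, and set the estimators to zero otherwise.

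**Charts.** Take finitely many points $p$ and smooth functions $\chi_p\ge0$, supported in the balls $B(p,r)$, whose sum is one on $Q$. Fix a finite set of *templates* in $\mathcal G(\beta,L)$ such that every member of the class differs from some template by a set of measure at most $\delta/2$. Select the template $G_0$ minimizing $\sum_{X\in\mathcal X\cap G_0}(1-2Y_X)$.

Call $p$ *active* if $\partial G_0$ meets $B(p,2r)$. For active $p$, use Cartesian coordinates $(x,y)\in\mathbb R^m\times\mathbb R$ with origin $p$ and with the $y$-axis along the outer normal at a point of $\partial G_0\cap B(p,2r)$. These coordinates are chosen in advance for each template. In the cylinder $\{|x|<3r,\ |y|<4r\}$ the template has the form $\{y\le f_0(x)\}$. If the template is close to $G$, then $G$ has the form $\{y\le f(x)\}$ there. While working in this chart, we reset $Y_X$ to one below the cylinder and to zero above it.

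**Cubes and weights.** Let $\psi^0$ and $\psi^e$, $1\le e<2^m$, be the scaling function and wavelets of a compactly supported orthonormal basis of $L^2(\mathbb R^m)$. We take them of class $C^2$, with the wavelets orthogonal to the polynomials of degree less than $\beta$, and with $\sum_{i\in\mathbb Z^m}\psi^0(\cdot-i)=1$ [20]. Choose $b\ge\sqrt m$ such that $B(0,b)$ contains their supports. For multi-indices $|\alpha|<\beta$, choose smooth $q_\alpha$ supported in $B(0,b)$ with $\int q_\alpha(x)x^{\alpha'}dx=\mathbf 1\{\alpha=\alpha'\}$ for $|\alpha'|<\beta$.

To a dyadic cube $I=x_I+[0,\sigma)^m$ we attach the ball $B_I=B(x_I,b\sigma)$, which lies in the ball of the parent cube. We keep only the cubes with $\sigma\le\sigma_0$ for which $B_I$ meets $\{|x|\le r\}$. Write $\psi_I^e$ and $q_{\alpha,I}$ for the above functions evaluated at $(x-x_I)/\sigma$. The *weights* of $I$ are the functions $q_{\alpha,I}$, $\psi^e_I$ and $\chi_p\psi_I^0$, regarded as functions of $(x,y)$. For a weight $w$, a function $g$ and a vector $t=(t_\alpha)$, put
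$$\theta_I(w,g)=\sigma^{-m}\int\!\!\int_0^{g(x)}w(x,y)\,dy\,dx,\qquad P_{I,t}(x)=\sigma^\beta\sum_{|\alpha|<\beta}t_\alpha\Big(\frac{x-x_I}{\sigma}\Big)^{\alpha},$$
and $t_I(g)=(\sigma^{-\beta}\theta_I(q_{\alpha,I},g))_\alpha$. Note that $t_I(P_{I,t})=t$. For $z$ an integer vector and $P=P_{I,z}$, define the *band count*
$$M_I(w,z)=\theta_I(w,P)+\frac1{n\sigma^m}\sum_{\substack{X=(x,y)\in\mathcal X\\ |y-P(x)|\le A_1\sigma^\beta}}w(X)\big(Y_X-\mathbf 1\{y\le P(x)\}\big).\tag{2.1}$$
For fixed $z$, it is unbiased for $\theta_I(w,f)$ if the band contains the graph of $f$ over $B_I$.

**Tracking the boundary.** We compute vectors $\hat t_I$ and polynomials $\hat P_I=P_{I,\hat t_I}$ from side $\sigma_0$ down to side $\ell$. The *prediction* $t_I^0$ is $t_I(f_0)$ if $\sigma=\sigma_0$. Otherwise it is defined by $P_{I,t_I^0}=\hat P_{I'}$, where $I'$ is the parent of $I$. Let $z^0$ be an integer vector nearest to $t_I^0$, and set
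$$\bar t_I=\big(\sigma^{-\beta}M_I(q_{\alpha,I},z^0)\big)_\alpha .$$
We put $\hat t_I=\bar t_I$ if $|\bar t_I-t_I^0|_\infty\le A_0$, and $\hat t_I=t_I^0$ otherwise.

**Interpolating the counts.** The functions $\omega_z(t)=\prod_\alpha(1-|t_\alpha-z_\alpha|)_+$, indexed by integer vectors, form a Lipschitz partition of unity. Put
$$\bar\theta_I(w)=\sum_z\omega_z(\hat t_I)M_I(w,z).$$
Let $\hat\theta_I(w)=\bar\theta_I(w)$ if $|\bar\theta_I(w)-\theta_I(w,\hat P_I)|\le A_2\sigma^\beta$, and $\hat\theta_I(w)=\theta_I(w,\hat P_I)$ otherwise. The reconstructed surface in the chart at $p$ is the graph of
$$\hat f_p=\sum_{I:\ \sigma=s}\hat\theta_I(\psi_I^0)\,\psi_I^0+\sum_{I:\ \ell\le\sigma\le s}\ \sum_{e\ge1}\hat\theta_I(\psi_I^e)\,\psi_I^e .\tag{2.2}$$
We estimate the surface integral and the volume by
$$\hat T(h)=\sum_{p\text{ active}}\int(\chi_ph)(x,\hat f_p(x))\sqrt{1+|\nabla\hat f_p(x)|^2}\,dx,$$
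$$\hat V=\sum_{p\text{ inactive}}\int_{G_0}\chi_p+\sum_{p\text{ active}}\Big(\int_{\{y<0\}}\chi_p+s^m\sum_{I:\ \sigma=s}\hat\theta_I(\chi_p\psi_I^0)\Big).$$
One reconstruction serves every $h$, in the spirit of the plug-in property of Bickel and Ritov [5].

## 3. Asymptotics

Define
$$\rho(\beta)=\min\Big\{\frac{2\beta-2}{\beta+m},\ \frac{\beta+m}{\beta+2m}\Big\},\qquad \beta_*=1-m+\sqrt{2m^2+2m+1}.$$
The first entry is the minimum exactly when $\beta\le\beta_*$. Comparing the entries at $\beta=2$ and $\beta=2+m/2$ shows that $2<\beta_*<2+m/2$. In the plane $\beta_*=\sqrt5$, and in space $\beta_*=\sqrt{13}-1$.

**Theorem 3.1.** *Let $d\ge2$, $\beta>1$, $L\ge1$ and $h\in C^\infty(\mathbb R^d)$. There is a constant $C$ such that, for all $a\le1$,*
$$\sup_{G\in\mathcal G(\beta,L)}\mathbb E|\hat T(h)-T(h)|\le Cn^{-\rho(\beta)} .$$

**Theorem 3.2.** *Let $\beta>1$, let $h\in C^\infty(\mathbb R^d)$ not vanish identically on $Q$, and suppose there is no noise. Assume that $h$ is not constant on $Q$, or that $\beta\le\beta_*$. Then there are $L_0$ and $c>0$ such that, for $L\ge L_0$ and all small $a$, every estimator $\tilde T$ satisfies*
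$$\sup_{G\in\mathcal G(\beta,L)}P\big[|\tilde T-T(h)|\ge cn^{-\rho(\beta)}\big]\ge\tfrac18 .$$
*If $h$ is constant and $\beta>\beta_*$, the same holds with $\rho(\beta)$ replaced by*
$$\rho^+(\beta)=\frac{\min\{2\beta-2,\ \beta+m/2\}}{\beta+m}.$$

**Theorem 3.3.** *Let $\beta\ge2$. Then*
$$\sup_{G\in\mathcal G(\beta,L)}\mathbb E|\hat V-\mu(G)|\le Cn^{-(\beta+m)/(\beta+2m)} .$$
*For $L$ large and $a$ small, even without noise, every estimator $\tilde V$ satisfies*
$$\sup_{G\in\mathcal G(\beta,L)}P\big[|\tilde V-\mu(G)|\ge cn^{-(\beta+m)/(\beta+2m)}\big]\ge\tfrac18,\qquad \sup_{G\in\mathcal G(\beta,L)}\mathbb E(\tilde V-\mu(G))^2\ge ca^{d+1}.$$

The last bound explains why a theory based on variances shows no gain from smoothness. In mean square, the order $a^{d+1}$ of the pixel count cannot be improved, but this is due to rare positions of the grid. In mean absolute error the pixel count is beaten for every $\beta>2$. Indeed, for a ball its mean absolute error is at least the modulus of the Fourier transform of $\mathbf 1_G$ at radius $1/a$, which is not $o(a^{(d+1)/2})$.

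Table 1 lists some of the optimal exponents.

*Table 1. Exponent of the mesh $a$ in the minimax mean absolute error.*

| | $\beta=2$ | $\beta=3$ | $\beta=4$ | $\beta\to\infty$ |
|---|---|---|---|---|
| $d=2$, line integral, $h$ nonconstant | $4/3$ | $8/5$ | $5/3$ | $2$ |
| $d=2$, area | $3/2$ | $8/5$ | $5/3$ | $2$ |
| $d=3$, surface integral, $h$ nonconstant | $3/2$ | $15/7$ | $9/4$ | $3$ |
| $d=3$, volume | $2$ | $15/7$ | $9/4$ | $3$ |

The exponent can be attained without knowing the smoothness.

**Corollary 3.4.** *There is an estimator $T^*$, depending on neither $\beta$ nor $L$, such that*
$$n^{\rho(\beta)-\epsilon}\,|T^*-T(h)|\to0\quad\text{in probability}$$
*for all $\beta>1$, $L\ge1$, $G\in\mathcal G(\beta,L)$ and $\epsilon>0$. If $\Gamma$ is of class $C^\infty$, its error is $o_P(a^{d-\epsilon})$ for every $\epsilon>0$.*

As in [14], it is enough to know $h$ at the sample points. Local polynomial interpolation on the grid recovers $h$ with uniform error $O(a^d)$, and $\hat T$ is an integral against a positive measure whose mass $\hat T(1)$ has bounded mean. The additional error is therefore $O(1/n)$.

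## 4. Conclusions

One image in random position determines the volume and the surface integrals of a smooth body far more precisely than pixel counting suggests. The optimal rate for surface integrals has two regimes. Below $\beta_*$ it is governed by oscillations too fine for the grid to resolve. Above $\beta_*$ it is governed by gaps between lattice hyperplanes.

The second mechanism has no counterpart under random scanning. A nearly flat layer expected to hold $\lambda$ points can be empty with probability of order $1/\lambda$ rather than $e^{-\lambda}$, much as for the random lattices of [4]. Accordingly, the exponent in Theorem 3.3 is strictly smaller than the exponent $(\beta+m/2)/(\beta+m)$ known for the volume from independent points [2, 10, 17]. Both tend to one as $\beta\to\infty$.

We do not determine the exact exponent for the surface area when $\beta>\beta_*$; we only place it between $\rho(\beta)$ and $\rho^+(\beta)$. The reason is that the first variation of area is small on the nearly flat faces which produce large gaps.

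## 5. Proofs and technical results

We write $\lesssim$ for an inequality up to a constant depending only on $d,\beta,L,h$, and $\asymp$ when it holds in both directions. Put
$$\kappa=\frac1{4d},\qquad\gamma=\min(\beta,2)-1,\qquad\lambda_\sigma=n\sigma^{\beta+m}.$$
The definitions of $\ell$ and $s$ give
$$\lambda_\ell\asymp1,\qquad \frac{s^{-m}}n\asymp\Big(\frac{s^\beta}n\Big)^{1/2}\asymp s^{\beta+m},\qquad a\le s^{1+\gamma},\qquad \ell^{2\beta-2}+s^{\beta+m}\asymp n^{-\rho(\beta)}.\tag{5.1}$$

The first lemma justifies the charts.

**Lemma 5.1.** *A finite set of templates exists for every $\delta>0$. There are $r>0$ and $L'$ such that, for each $\delta'>0$, the following holds when $\delta$ is small enough and $G,G_0\in\mathcal G(\beta,L)$ satisfy $\mu(G\triangle G_0)\le\delta$. If $p$ is inactive, then $\Gamma$ misses $B(p,r)$ and $G$ agrees with $G_0$ there. If $p$ is active, then $G$ and $G_0$ are subgraphs in the cylinder, and on $\{|x|<3r\}$*
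$$\|f\|_\beta\le L',\qquad|\nabla f|\le\kappa/2,\qquad|f|\le3r,\qquad|f-f_0|\le\delta'.$$

*Proof.* The defining functions $F$ are relatively compact for local $C^1$ convergence, and zero is a regular value of every limit. Under this convergence the bodies converge in measure, which gives the templates. By the implicit function theorem, the boundaries and their outer normals converge too.

A limit body is the closure of its interior, as is the closure of its complement, so two limit bodies which differ by a null set coincide. Arguing by subsequences, we see that as $\delta\to0$ each point of either boundary is uniformly close to a point of the other with a nearby normal.

Finally, $|\nabla F|\ge1/L$ on $\Gamma$, and $\nabla F$ has a uniform modulus of continuity. For small $r$ its direction is thus nearly constant on balls of radius $10r$ centered on $\Gamma$. The implicit function theorem gives the stated graphs. $\square$

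Next we bound the variance of a grid count in a thin layer. We write $|S|$ for $m$-dimensional measure.

**Lemma 5.2.** *Let $a\le\sigma\le1$ and $\sigma\le D\le C_0$. Let $S\subset\mathbb R^m$ be compact with diameter at most $D$. Let $f,g$ be defined on a ball containing the $a$-neighborhood of $S$, with gradients bounded by $\kappa$ and $\gamma$-Hölder with constant $C_0$. Let $w$ be $C^1$ and supported in $S\times\mathbb R$, and suppose that*
$$|f-g|+\sigma|\nabla f-\nabla g|\le C_0\sigma^\beta,\qquad|w|+\sigma|\nabla w|\le C_0 .$$
*Then $u=w\,(\mathbf 1\{y\le f(x)\}-\mathbf 1\{y\le g(x)\})$ satisfies*
$$\mathbb E\Big(\frac1n\sum_{X\in\mathcal X}u(X)-\int u\Big)^2\le C\,\frac{|S|\sigma^\beta}n\Big(1+D\sigma^{\beta-2}\log(2+a\sigma^{-\beta})\Big),$$
*where $C$ depends only on $d,\beta,C_0$.*

*Proof.* Constants in this proof may depend on $C_0$. Parseval's identity in the variable $U$ shows that the left side equals
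$$\sum_{k\in\mathbb Z^d\setminus\{0\}}\mathbb E|\hat u(Rk/a)|^2,\qquad \hat u(\xi)=\int u(X)e^{-2\pi i\xi\cdot X}dX.\tag{5.2}$$
Fix $\nu\ge1/a$. Let $\Omega_j$ be the part of the sphere $|\xi|=\nu$ on which $|\xi_j|$ is the largest of the coordinate moduli. Let $\|\cdot\|_{(j)}$ be the $L^2$ norm on $\Omega_j$ for surface measure. Write $\xi=(\xi',\xi_d)$. For a convex combination $\bar g$ of $f$ and $g$, and $\phi$ supported in $S$, put
$$J[\phi](\xi)=\int\phi(x)e^{-2\pi i(\xi'\cdot x+\xi_d\bar g(x))}dx .$$

*Step* (a). We claim that
$$\|J[\phi]\|_{(d)}^2\lesssim\|\phi\|_2^2 .\tag{5.3}$$
Take a smooth $\zeta\ge0$ on the unit sphere, equal to one where $|\omega'|\le\sqrt m|\omega_d|$ and supported where $|\omega'|\le2\sqrt m|\omega_d|$. A chord $Z=(x-\tilde x,\bar g(x)-\bar g(\tilde x))$ satisfies $|Z'|\ge4d|Z_d|$. Hence $\pm Z/|Z|$ stay away from the support of $\zeta$, and integration by parts on the sphere gives
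$$\Big|\int\zeta(\omega)e^{-2\pi i\nu\omega\cdot Z}d\omega\Big|\lesssim(1+\nu|x-\tilde x|)^{-d}.$$
Expanding the square, we bound the left side of (5.3) by a multiple of
$$\nu^m\iint|\phi(x)\phi(\tilde x)|(1+\nu|x-\tilde x|)^{-d}dx\,d\tilde x\lesssim\|\phi\|_2^2.$$

*Step* (b). Each $\Omega_j$ consists of two graphs over the coordinates other than $\xi_j$, with Jacobian at most $\sqrt d$. If $u_1\in L^2(\mathbb R^d)$ has support of diameter $O(D)$, then Cauchy–Schwarz in the $j$th variable and Plancherel in the others give
$$\|\hat u_1\|_{(j)}^2\lesssim D\|u_1\|_2^2 .\tag{5.4}$$
For $j<d$, apply the same argument in $\mathbb R^m$ to $\phi e^{-2\pi i\xi_d\bar g}$ with $\xi_d$ fixed, and integrate over $|\xi_d|\le\nu$. This yields
$$\|J[\phi]\|_{(j)}^2\lesssim D\nu\|\phi\|_2^2 .\tag{5.5}$$

*Step* (c). Now let $|\phi|+\sigma|\nabla\phi|\lesssim1$ and $j<d$. Let $v$ be a mollification of $\partial_j\bar g$ at scale $1/\nu$, so that
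$$|v|\le\tfrac12,\qquad|v-\partial_j\bar g|\lesssim\nu^{-\gamma},\qquad|\nabla v|\lesssim\nu^{1-\gamma}.$$
For $\phi_l=\phi v^l$, integration by parts gives
$$J[\partial_j\phi_l]=2\pi i\big(\xi_jJ[\phi_l]+\xi_dJ[\phi_l\partial_j\bar g]\big).$$
On $\Omega_j$ we have $|\xi_d|\le|\xi_j|$ and $|\xi_j|\ge\nu/\sqrt d$. Writing $\partial_j\bar g=v+(\partial_j\bar g-v)$ and using (5.5), we get
$$\|J[\phi_l]\|_{(j)}\le\|J[\phi_{l+1}]\|_{(j)}+C(l+1)2^{-l}(D\nu|S|)^{1/2}\big(\nu^{-\gamma}+(\sigma\nu)^{-1}\big).$$
Since $\|J[\phi_l]\|_{(j)}\to0$, summation bounds $J[\phi]$ and $J[\phi v]$. One more use of (5.5) bounds $J[\phi\,\partial_j\bar g]$. Together with (5.3), this shows that
$$\max_{j\le d}\|J[\phi]\|_{(j)}^2+\max_{j<d}\|J[\phi\,\partial_j\bar g]\|_{(j)}^2\lesssim|S|\,\Xi(\nu),\qquad\Xi(\nu)=1+D\nu^{1-2\gamma}+\frac D{\sigma^2\nu}.\tag{5.6}$$

*Step* (d). Put $\eta=\sigma^\beta$. The transform $\hat u$ is the integral over $t\in[0,1]$ of $J[w(\cdot,\bar g)(f-g)]$ with $\bar g=g+t(f-g)$. Hence $\|\hat u\|_{(j)}^2\lesssim\eta^2|S|\,\Xi(\nu)$.

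On the other hand, the distribution $\partial_ju$ is the sum of a function with squared $L^2$ norm $O(|S|\eta/\sigma^2)$ and two measures on the graphs of $f$ and $g$. The transforms of these measures are covered by (5.6). So (5.4) gives $\|\hat u\|_{(j)}^2\lesssim\nu^{-2}|S|(\Xi(\nu)+D\eta/\sigma^2)$. The mean of $|\hat u|^2$ over the sphere is therefore at most a multiple of $|S|\nu^{-m}\Psi(\nu)$, where
$$\Psi(\nu)=\min(\eta,1/\nu)^2\big(\Xi(\nu)+D\eta/\sigma^2\big).$$

There are $O(K^m)$ integer vectors with $K\le|k|<K+1$, and $\Psi$ varies by a bounded factor on each interval $[\nu,2\nu]$. Thus (5.2) is at most a multiple of
$$|S|a^m\sum_{K\ge1}\Psi(K/a)\lesssim|S|a^d\int_{1/a}^\infty\Psi(\nu)\,d\nu .$$
Because $\beta(1-\gamma)\le1$, we have $\nu^{1-2\gamma}\le1/(\sigma^2\nu)$ for $\nu\le1/\eta$, and also $\eta^{2\gamma}\le\eta^2/\sigma^2$. Splitting the integral at $1/\eta$ bounds it by a multiple of $\eta+D\eta^2\sigma^{-2}\log(2+a/\eta)$. $\square$

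For the next two lemmas, fix a *nonrandom* template with $\mu(G\triangle G_0)\le\delta$ and one of its active charts. Write $t_I=t_I(f)$ and $\theta_I(w)=\theta_I(w,f)$. The map $g\mapsto P_{I,t_I(g)}$ reproduces polynomials of degree less than $\beta$. So Taylor's formula shows that, whenever $|t-t_I|_\infty\lesssim1$,
$$|f-P_{I,t}|+\sigma|\nabla(f-P_{I,t})|\lesssim\sigma^\beta\quad\text{on }2B_I,\tag{5.7}$$
and that $\nabla(f-P_{I,t})$ has bounded $\gamma$-Hölder constant there.

We now fix the constants, in the following order.

* By (5.7), we may take $A_0\ge2$ such that $|\hat t_{I'}-t_{I'}|_\infty\le1$ for the parent $I'$ implies $|t_I^0-t_I|_\infty\le A_0-1$. Let $\mathcal Z_I$ be the set of integer vectors with $|z-t_I|_\infty\le A_0$. It is nonrandom and of bounded cardinality.
* Take $A_1$ such that $|f-P_{I,z}|\le A_1\sigma^\beta$ on $B_I$ for $z\in\mathcal Z_I$.
* Take $A_2$ such that $|\theta_I(w,P_{I,t})-\theta_I(w)|\le(A_2-1)\sigma^\beta$ for every weight when $|t-t_I|_\infty\le1$.
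* Let $\zeta_I$ be rescaled copies of a smooth cutoff, equal to one on $B_I$ and supported in $2B_I$. Take the dyadic number $\sigma_0$ so small that $3B_I\subset\{|x|<3r\}$ and $|\nabla(\zeta_I(P_{I,z}-f))|\le\kappa/2$ for $z\in\mathcal Z_I$.
* By Lemma 5.1, take $\delta$ so small that $|t_I^0-t_I|_\infty\le1$ for cubes of side $\sigma_0$.

Define
$$\Delta_I=\max_{w}\max_{z\in\mathcal Z_I}|M_I(w,z)-\theta_I(w)|,\qquad Z_I(w)=\sum_z\omega_z(t_I)\big(M_I(w,z)-\theta_I(w)\big).$$
Thus $Z_I(w)$ is the error we would make by interpolating at the true $t_I$.

**Lemma 5.3.** *Let $\ell\le\sigma\le\sigma_0$. For cubes of side $\sigma$:*

(i) *$\mathbb E\Delta_I^2\lesssim\sigma^{2\beta}/\lambda_\sigma$, and hence $P[\Delta_I>\sigma^\beta]\lesssim1/\lambda_\sigma$.*

(ii) *There is a constant $C_1$ such that $P[\Delta_I>\sigma^\beta]\lesssim\lambda_\sigma^{-2}$ if $\sigma^\beta\ge C_1a$.*

(iii) *For nonrandom $|c_I|\le1$ and one weight $w_I$ for each cube,*
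$$\mathbb E\Big(\sum_Ic_I\sigma^mZ_I(w_I)\Big)^2\lesssim\frac{\sigma^\beta\Lambda_\sigma}n,\qquad\Lambda_\sigma=1+\sigma^{\beta-2}\log(2+a\sigma^{-\beta}).$$

*Proof.* Consider a family of cubes with disjoint balls $2B_I$, nonrandom vectors $z_I\in\mathcal Z_I$, and the sum
$$\sum_Ic_I\sigma^m\big(M_I(w_I,z_I)-\theta_I(w_I)\big).$$
The bands contain the graph of $f$. By (2.1), the sum is therefore a noise term plus the error in Lemma 5.2 for
$$w=\sum_Ic_Iw_I,\qquad g=f+\sum_I\zeta_I(P_{I,z_I}-f),\qquad S=\bigcup_I\overline{B_I}.$$
The hypotheses of that lemma follow from (5.7) and the choice of $\sigma_0$. The bands have total volume $O(|S|\sigma^\beta)$, so the noise term has second moment $O(|S|\sigma^\beta/n)$.

For a single cube we have $D\asymp\sigma$, and $\sigma^{\beta-1}\log(2+\sigma^{-\beta})$ is bounded. This gives (i). For (iii), split the cubes into boundedly many families as above. Each $Z_I$ has boundedly many terms, so Lemma 5.2 with $D\asymp1$ and the triangle inequality apply.

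For (ii), compare the noiseless sum with its integral cell by cell. The grid cells which meet the support of $w$ and one of the two Lipschitz graphs have total volume $O(a\sigma^m)$. On the other cells of the layer, $w$ varies by $O(a/\sigma)$. So the noiseless part of $M_I-\theta_I$ is $O(a)$, which is at most $\sigma^\beta/2$ if $C_1$ is large. The band then always contains $O(\lambda_\sigma)$ grid points. The noise part thus has fourth moment $O((n\sigma^m)^{-4}\lambda_\sigma^2)=O(\sigma^{4\beta}\lambda_\sigma^{-2})$, and Markov's inequality applies. $\square$

The following lemma takes the place of sample splitting.

**Lemma 5.4.** *For a cube of side $\sigma\in[\ell,\sigma_0]$ and each of its weights,*
$$\mathbb E|\hat\theta_I(w)-\theta_I(w)-Z_I(w)|\lesssim\frac{\sigma^{-m}}n,\qquad\mathbb E(\hat\theta_I(w)-\theta_I(w))^2\lesssim(\sigma^\beta+a)\frac{\sigma^{-m}}n .$$
*If $w=\psi_I^e$ with $e\ge1$, the term $a$ may be omitted.*

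*Proof.* Say that a cube $I''$ of side $\tau$ *fails* if $\Delta_{I''}>\tau^\beta$. Let $\mathcal E$ be the event that neither $I$ nor any ancestor fails. Summing Lemma 5.3(i) over dyadic $\tau\ge\sigma$ gives $P[\mathcal E^c]\lesssim1/\lambda_\sigma$.

Suppose that $|t^0_I-t_I|_\infty\le A_0-1$ and that $I$ does not fail. Then $z^0\in\mathcal Z_I$ and $|\bar t_I-t_I|_\infty\le\sigma^{-\beta}\Delta_I\le1$, so the update is accepted. By induction from side $\sigma_0$, on $\mathcal E$ we have
$$|\hat t_I-t_I|_\infty\le\sigma^{-\beta}\Delta_I\le1 .$$
On $\mathcal E$, therefore, only vectors in $\mathcal Z_I$ enter $\bar\theta_I(w)$. It follows that $|\bar\theta_I(w)-\theta_I(w)|\le\Delta_I$, that $\hat\theta_I(w)=\bar\theta_I(w)$, and that
$$|\hat\theta_I(w)-\theta_I(w)-Z_I(w)|=\Big|\sum_z\big(\omega_z(\hat t_I)-\omega_z(t_I)\big)\big(M_I(w,z)-\theta_I(w)\big)\Big|\lesssim\sigma^{-\beta}\Delta_I^2 .$$
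The last expression has mean $O(\sigma^\beta/\lambda_\sigma)=O(\sigma^{-m}/n)$.

On $\mathcal E^c$, let $\tau$ be the side of the largest failing cube containing $I$. The polynomial predicted for that cube is within $O(\tau^\beta)$ of $f$ on its ball, which contains $B_I$. The update at any side $\tau'\le\tau$ moves the polynomial by $O(\tau'^\beta)$ on $B_I$. Hence $|\hat P_I-f|\lesssim\tau^\beta$ on $B_I$, and so
$$|\hat\theta_I(w)-\theta_I(w)|\lesssim\tau^\beta .\tag{5.8}$$
Since $|Z_I(w)|\le\Delta_I$, the event $\mathcal E^c$ contributes to the first expectation at most a multiple of
$$\sum_{\tau\ge\sigma}\frac{\tau^\beta}{\lambda_\tau}+\big(\mathbb E\Delta_I^2\;P[\mathcal E^c]\big)^{1/2}\lesssim\frac{\sigma^{-m}}n .$$

By (5.8) and parts (i) and (ii) of Lemma 5.3, the second expectation is at most a multiple of
$$\mathbb E\Delta_I^2+\sum_{\tau\ge\sigma,\ \tau^\beta<C_1a}\frac{\tau^{2\beta}}{\lambda_\tau}+\sum_{\tau\ge\sigma}\frac{\tau^{2\beta}}{\lambda_\tau^2}\lesssim(\sigma^\beta+a)\frac{\sigma^{-m}}n ,$$
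where we used $\lambda_\sigma\ge1$.

For a wavelet, the vanishing moments give $\theta_I(w,\hat P_I)=0$ and $|\theta_I(w)|\lesssim\sigma^\beta$. The error is then always $O(\sigma^\beta)$, and its second moment is $O(\mathbb E\Delta_I^2+\sigma^{2\beta}P[\mathcal E^c])=O(\sigma^{\beta-m}/n)$. $\square$

### Proof of Theorem 3.1

*Part* I. We first remove the randomness of the template. For each template $G'$,
$$\frac1n\sum_{X\in\mathcal X\cap G'}(1-2Y_X)=\mu(G'\triangle G)-\mu(G)+O(a)+N_{G'},$$
where the $O(a)$ bound is deterministic and the noise term satisfies $\mathbb EN_{G'}^4\lesssim n^{-2}$. Hence $\mu(G_0\triangle G)>\delta$ has probability $O(n^{-2})$. The acceptance rules always give $|\nabla\hat f_p|\lesssim1/s$, so this event contributes $O(n^{-2}/s)$ to the risk.

Off this event, the error is at most the sum of the errors made with each of the finitely many templates within $\delta$ of $G$. It thus suffices to treat one nonrandom template and one active chart.

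*Part* II. Put $H=\chi_ph$ and $\Upsilon(v)=\sqrt{1+|v|^2}$. Let $f^*$ be the series (2.2) with the true coefficients $\theta_I(\psi_I^e)$ and with all sides $\sigma\le s$. Then $f^*=f$ on $\{|x|<r\}$. We expand around the true surface. The first two derivatives of $H$ and $\Upsilon$ are bounded, so the error in this chart is
$$\mathcal L(\hat f_p-f^*)+O\big(\|\hat f_p-f^*\|_{H^1}^2\big),\qquad\mathcal L(g)=\int(H_0\,g+H_1\cdot\nabla g),\tag{5.9}$$
where
$$H_0=\partial_yH(x,f)\,\Upsilon(\nabla f),\qquad H_1=H(x,f)\,\nabla\Upsilon(\nabla f).$$
These functions are nonrandom, supported in $\{|x|<r\}$, and bounded in $C^{\beta-1}$. We will repeatedly use the dyadic sum
$$\sum_{\ell\le\sigma\le s}\frac{\sigma^{\beta-2-m}}n\lesssim\ell^{2\beta-2}+\frac{\log n}n\lesssim n^{-\rho(\beta)} .\tag{5.10}$$

*Step* (a): *the quadratic term.* For a series of scaling functions of side $s$ and wavelets of sides at most $s$, the Sobolev norm satisfies [20]
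$$\Big\|\sum c_I^e\psi_I^e\Big\|_{H^1}^2\lesssim\sum\sigma^{m-2}(c_I^e)^2 .$$
There are $O(\sigma^{-m})$ cubes of side $\sigma$, and the true wavelet coefficients are $O(\sigma^\beta)$. Lemma 5.4 therefore gives
$$\mathbb E\|\hat f_p-f^*\|_{H^1}^2\lesssim\frac{as^{-2-m}}n+\sum_{\ell\le\sigma\le s}\frac{\sigma^{\beta-2-m}}n+\sum_{\sigma<\ell}\sigma^{2\beta-2}.$$
By (5.1), the first term is at most $s^{\gamma-1-m}/n$. This is of order $s^{\beta+m}$ if $\beta\ge2$, and is a term of (5.10) otherwise. The whole bound is $O(n^{-\rho(\beta)})$.

*Step* (b): *the linear term.* Since $\int\nabla\psi_I^e=0$ and $H_1$ is $\gamma$-Hölder, $|\mathcal L(\psi_I^e)|\lesssim\sigma^{m+\gamma-1}$ for every $e$. For $e\ge1$, the vanishing moments give $|\mathcal L(\psi_I^e)|\lesssim\sigma^{m+\beta-2}$.

The omitted sides $\sigma<\ell$ thus contribute $O(\ell^{2\beta-2})$ to (5.9). By Lemma 5.4, replacing each remaining coefficient error by $Z_I(\psi_I^e)$ costs, in mean, at most a multiple of
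$$\frac{s^{\gamma-1-m}}n+\sum_{\ell\le\sigma\le s}\frac{\sigma^{\beta-2-m}}n\lesssim n^{-\rho(\beta)} .$$
By Lemma 5.3(iii), what is left has mean absolute value at most a multiple of
$$\sum_{\ell\le\sigma\le s}\sigma^{\gamma-1}\big(\sigma^\beta\Lambda_\sigma/n\big)^{1/2}.\tag{5.11}$$

If $\beta>2$, then $\gamma=1$ and $\Lambda_\sigma\lesssim1$, so (5.11) is $O((s^\beta/n)^{1/2})=O(s^{\beta+m})$.

If $\beta\le2$, each of its $O(\log n)$ terms is $O(\sigma^{2\beta-3}\ell^{(\beta+m)/2}\sqrt{\log n})$. For $\beta\le3/2$ we have
$$\sigma^{2\beta-3}\ell^{(\beta+m)/2}\le\ell^{2\beta-2}\,\ell^{(\beta+m-2)/2}.$$
For $3/2<\beta\le2$ we use $\sigma\le s\lesssim\ell^{1/2+c}$, valid for some $c>0$, to get
$$\sigma^{2\beta-3}\ell^{(\beta+m)/2}\lesssim\ell^{2\beta-2}\,\ell^{(m+1-\beta)/2+c(2\beta-3)}.$$
In both cases the last exponent is positive, so (5.11) is $o(\ell^{2\beta-2})$. This completes the proof. $\square$

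### Proof of Theorem 3.2

In each part we choose Cartesian coordinates $(x,y)$ with origin in $Q$, and a small $r>0$. Let $F_0$ be a smooth defining function of a body in $Q$, with $F_0=-y$ on $\{|x|<3r,\ |y|<3r\}$. Let $\zeta$ be smooth, equal to one on $[-r,r]$ and supported in $(-3r,3r)$, with $|\zeta'|\le1/r$.

If $g$ is supported in $\{|x|\le2r\}$ and $|g|\le r/2$, then $F_0+\zeta(y)g(x)$ defines a body whose boundary in this cylinder is the graph of $g$. All the functions $g$ below are bounded in $C^\beta$. These bodies therefore belong to $\mathcal G(\beta,L_0)$ for a fixed $L_0$. Up to an additive constant, the target is
$$T_g=\int_{|x|<3r}h(x,g(x))\,\Upsilon(\nabla g(x))\,dx .$$

Fix a smooth nonzero $\phi$ supported in $(0,1)^m$, with $0\le\phi\le1$. The *cells* are the cubes $\sigma(i+[0,1)^m)$, $i\in\mathbb Z^m$, contained in $\{|x|\le r\}$. Put $\phi_i(x)=\phi(x/\sigma-i)$.

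*Part* I: *gaps between lattice hyperplanes.* Let $\beta\ge2$ and $\sigma=c_1n^{-1/(\beta+2m)}$, with $c_1$ small. Let $g_0$ be $\frac12\sigma^{\beta-2}|x|^2$ times a fixed cutoff equal to one on $\{|x|\le r\}$. Put
$$g=g_0+\sigma^\beta\sum_i\xi_i\phi_i,\tag{5.12}$$
with independent fair bits $\xi_i$. Call a cell *invisible* if no grid point over it satisfies $g_0(x)<y\le g_0(x)+\sigma^\beta$. We show that an invisible cell exists with probability at least $1/4$.

Put $K=a/(2d\sigma^\beta)$. Since $\beta\ge2$, we have $K\ge c_1^{-\beta}/(2d)$, which is large. Apply Minkowski's convex body theorem to a cylinder of length $K$ around the $y$-axis. It gives $k\in\mathbb Z^d$ with $0<|k|\le K$ such that $Rk$ is within distance $C_dK^{-1/m}$ of that axis.

The probability that some $k$ with $0<|k|\le c_2K$ is this close to the axis is at most
$$C\sum_{0<|k|\le c_2K}\big(K^{-1/m}/|k|\big)^m\le C'c_2 .$$
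Choose $c_2=c_2(d)$ to make this at most $1/2$. With probability at least $1/2$, the sine of the angle between $Rk$ and the axis is then at most a constant, depending only on $d$, times
$$K^{-d/m}=(2d)^{d/m}c_1^{(\beta+2m)/m}\sigma^{\beta-2}.$$
For small $c_1$, it follows that $Rk$ is parallel to $(-\sigma^{\beta-2}x_*,1)$ for some $|x_*|\le r/2$. This is the normal to the graph of $g_0$ at $x_*$.

On the cell containing $x_*$, the function $g_0$ exceeds its tangent plane at $x_*$ by at most $m\sigma^\beta/2$. The region $\{g_0<y\le g_0+\sigma^\beta\}$ over this cell therefore lies in a slab of width $d\sigma^\beta$ orthogonal to $Rk$. The grid lies on the hyperplanes
$$\{X:\ X\cdot Rk\in a(\mathbb Z+k\cdot U)\}.$$
Their spacing is $a/|k|\ge2d\sigma^\beta$, and their offset is uniform given $R$. They miss the slab with conditional probability at least $1/2$, which proves the claim.

Now let $\beta>2$ and let $h$ be nonconstant. Choose the coordinates and $r$ so that $\partial_yh\ge c>0$ on the cylinder. Switching $\xi_i$ from zero to one changes $T_g$ by
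$$\int\big[h(x,g_0+\sigma^\beta\phi_i)-h(x,g_0)\big]\Upsilon(\nabla g_0+\sigma^\beta\nabla\phi_i)\,dx-\sigma^\beta\!\int\phi_i\,\operatorname{div}\big[h(x,g_0)\nabla\Upsilon(\nabla g_0)\big]dx+O(\sigma^{2\beta-2+m}).\tag{5.13}$$
The divergence is $O(\sigma^{\beta-2})$, so (5.13) is at least $c'\sigma^{\beta+m}$ for small $a$.

Condition on the grid and on all bits but that of one invisible cell. The data do not depend on this bit. So any estimator errs by at least $c'\sigma^{\beta+m}/2$ with conditional probability at least $1/2$. This gives a lower bound of order $n^{-(\beta+m)/(\beta+2m)}$ with probability $1/8$, and settles the case of nonconstant $h$ and $\beta>\beta_*$.

*Part* II: *unresolved oscillations.* Suppose that $\beta<2+m/2$ or that $h$ is constant. Replacing $h$ by $-h$ if necessary, choose the cylinder so that $h\ge c>0$ on it. Let $\sigma=c_1n^{-1/(\beta+m)}$, and consider the two priors
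$$g^{(j)}(x)=\sigma^\beta\sum_i\phi_i(x)\cos(\Theta_i+jx_1/\sigma),\qquad j=0,1,$$
with independent uniform phases $\Theta_i$.

Suppose that two grid points lie in one of the boxes $\text{cell}\times[-\sigma^\beta,\sigma^\beta]$. Then some $aRk$ with $0<|k|\le C\sigma/a$ has $y$-coordinate at most $2\sigma^\beta$ in modulus. The probability of this is at most
$$C\sum_{0<|k|\le C\sigma/a}\frac{\sigma^\beta}{a|k|}\le C'n\sigma^{\beta+m}\le\frac12$$
for small $c_1$. Otherwise each phase affects at most one label, and the law of $g^{(j)}(x)$ at a single point does not depend on $j$. The two laws of the data are thus within $1/2$ in total variation.

On the other hand,
$$T_g-T_0=\int\partial_yh(x,0)\,g\,dx+\frac12\int h(x,0)|\nabla g|^2dx+o(\sigma^{2\beta-2}).$$
The first integral vanishes if $h$ is constant. Otherwise it is centered, with standard deviation $O(\sigma^{\beta+m/2})=o(\sigma^{2\beta-2})$. The second integral has standard deviation $O(\sigma^{2\beta-2+m/2})$, and
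$$\mathbb E|\nabla g^{(j)}|^2=\tfrac12\sigma^{2\beta}\sum_i\big(|\nabla\phi_i|^2+j\sigma^{-2}\phi_i^2\big).$$
Under the two priors, $T_g$ therefore concentrates around two values whose distance is of order $\sigma^{2\beta-2}$. Under one of them, any estimator errs by a third of that distance with probability at least $1/4-o(1)$. This gives a lower bound of order $n^{-(2\beta-2)/(\beta+m)}$, and settles the case $\beta\le\beta_*$.

*Part* III: *constant $h$ and $\beta>2$.* Use (5.12) with $g_0=|x|^2/2$ on $\{|x|\le r\}$ and $\sigma=(4n)^{-1/(\beta+m)}$. Each cell is invisible with probability at least $3/4$. By Markov's inequality, at least half of the cells are invisible with probability at least $1/2$.

The first integral in (5.13) now vanishes, while the divergence has constant sign and is bounded away from zero. Each bit thus changes $T_g$ by an amount of order $\sigma^{\beta+m}$, and these effects add. Condition on the grid and the visible bits. Then $T_g$ is a constant plus a sum of independent two-valued terms of this size, whose number is of order $\sigma^{-m}$. By the Berry–Esseen theorem, any interval of length $c\sigma^{\beta+m/2}$ has conditional probability at most $1/2$ if $c$ and $a$ are small. This gives a lower bound of order $n^{-(\beta+m/2)/(\beta+m)}$. Together with Part II, it proves the last assertion. $\square$

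### Proof of Theorem 3.3

The reduction to one nonrandom template and one chart is as in Theorem 3.1. Since the $\psi_I^0$ of side $s$ sum to one on $\{|x|\le r\}$, the error in an active chart is
$$s^m\sum_{I:\ \sigma=s}\big(\hat\theta_I(\chi_p\psi_I^0)-\theta_I(\chi_p\psi_I^0)\big).$$
By Lemmas 5.3(iii) and 5.4, its mean absolute value is $O((s^\beta\Lambda_s/n)^{1/2}+s^{-m}/n)$. We have $\Lambda_s\lesssim1$ for $\beta>2$, and also for $\beta=2$ because then $a\le s^2$. The upper bound follows from (5.1).

The first lower bound follows from Part I of the preceding proof. There an invisible cell was found for every $\beta\ge2$, and its bit changes the volume by $\sigma^{\beta+m}\int\phi$.

For the second, compare $g=0$ with $g=a\phi_0/4$, where $0\le\phi_0\le1$ is a fixed nonzero smooth bump supported in $\{|x|\le r\}$ and $r\le1/2$. With probability of order $a^m$, the last axis of the grid makes an angle at most $a/4$ with the $y$-axis. The region between the two graphs then lies in a slab of width $a/2$ parallel to the corresponding grid hyperplanes. With conditional probability at least $1/2$ it contains no grid point, and the two images coincide. The volumes differ by an amount of order $a$, so one of the two mean square errors is at least $ca^{m+2}=ca^{d+1}$. $\square$

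### Proof of Corollary 3.4

We use a version of Lepski's method [19]. Enumerate the rationals greater than one as $\beta_1,\beta_2,\dots$. Let $\hat T_{i,k}$ be the estimator of Theorem 3.1 for $\mathcal G(\beta_i,k)$, and let $C_{i,k}$ be its constant. Let $k=k(n)\to\infty$ so slowly that $\sum_{i\le k}C_{i,k}=o(\log n)$.

Intersect the intervals with centers $\hat T_{i,k}$ and radii $n^{-\rho(\beta_i)}\log n$, $i\le k$, in increasing order of $\beta_i$. Let $T^*$ be the midpoint of the last nonempty intersection.

If $G\in\mathcal G(\beta,L)$, then for large $k$ we have $G\in\mathcal G(\beta_i,k)$ whenever $\beta_i\le\beta$. By Markov's inequality, with probability tending to one all the intervals with $\beta_i\le\beta$ contain $T(h)$. In that case they also contain $T^*$. Since $\rho$ is continuous and $\rho(\beta)\to1$ as $\beta\to\infty$, both assertions follow. $\square$
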